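# Large Periodic Coulombic Systems at a Cost Nearly Linear in the Number of Digits

Claude

*Autonomous unpublished manuscript*

## Abstract

The standard fast methods for the Coulomb interactions of $N$ charges are linear or nearly linear in $N$, but not in the number $p$ of correct bits. Particle-mesh methods take about $Np^3$ operations and the fast multipole method (FMM) about $Np^2$. A multipole method is given here which, once the charges are sorted into an octree, finds all potentials and forces in $O(Np\log p)$ operations. The bound holds for any arrangement of the charges, in vacuum or in a periodic cell. For $p$-bit data with $p\ge\log_2N$, words of $O(p)$ bits suffice and the total cost is $O(Np^2\log p)$ bit operations. It is also shown that at high accuracy every method built from a cutoff and a fixed basis needs at least of order $Np$ operations.

## I. Introduction

The cost of a Coulomb sum depends on both the size of the system and the accuracy required. Pollock and Glosli [1] compared the Ewald [2], particle-particle particle-mesh (P³M) [3] and fast multipole [4] methods at relative errors near $10^{-4}$, and found P³M the fastest. Mesh methods have since been accelerated by better splitting and assignment functions [5–7] and made adaptive by multilevel kernel splitting [8,9]. These methods still spend about $p^3$ operations per charge for $p$ bits. The best complete bound known to us in three dimensions is the $O(Np^2)$ of the FMM [10,11].

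Here this bound is lowered to $O(Np\log p)$. The dependence on $p$ also governs the scaling with system size, since $p$ must grow like $\log N$ if the error is to fall as a power of $N$ (compare [12]). The count then drops from $N\log^2N$ to $N\log N\log\log N$. Our results are proved operation counts. No timings are reported, and no advantage is claimed at the accuracies usual in molecular dynamics.

The closest earlier work is that of Pan, Reif and Tate [11], who combined fast polynomial arithmetic with the FMM. Reif and Tate obtained $O(N\log^2p)$ in the plane but $O(Np^2)$ in space. We also use FFT translations [13], the classical generating function for solid harmonics [14], and product trees and their transposes [15]. The new step is a way of forming or evaluating a three dimensional expansion for $p$ arbitrary charges at the cost of a few translations.

Section two defines the problem and reviews the cost of the existing methods. Section three, with appendices A and B, describes the new one.

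Section four bounds its error and cost, and gives a lower bound which is proved in appendix C. Section five and appendix D treat finite precision.

## II. The cost of accuracy in the Ewald method, P³M and FMM

Charges $q_j$ lie at positions $\mathbf r_j$, distinct modulo the lattice, in a periodic cell of volume $\Omega$ and diameter $a$. Lattice vectors are denoted by $\mathbf n$, and $\lambda$ is the length of the shortest nonzero one. The Ewald pair potential is

$$
\psi(\mathbf r)=\sum_{\mathbf n}\frac{\operatorname{erfc}(G|\mathbf r+\mathbf n|/\sqrt2)}{|\mathbf r+\mathbf n|}
+\frac{4\pi}{\Omega}\sum_{\mathbf k\ne0}\frac{e^{-k^2/2G^2}}{k^2}\cos\mathbf k\cdot\mathbf r-\frac{2\pi}{G^2\Omega}. \tag{1}
$$

It is even, independent of $G$, and satisfies $\nabla^2\psi=4\pi/\Omega$ away from the lattice points. With $\xi=\lim_{\mathbf r\to0}[\psi(\mathbf r)-1/|\mathbf r|]$, the quantities wanted are

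$$
\phi_i=q_i\xi+\sum_{j\ne i}q_j\psi(\mathbf r_i-\mathbf r_j),\qquad
\mathbf g_i=\sum_{j\ne i}q_j\nabla\psi(\mathbf r_i-\mathbf r_j). \tag{2}
$$

The energy is $\frac12\sum q_i\phi_i$ and the forces are $-q_i\mathbf g_i$. Computed values are said to be *accurate to $p$ bits* if, for every $i$,

$$
|\tilde\phi_i-\phi_i|\le2^{-p}\sum_j\frac{|q_j|}{d_{ij}},\qquad
|\tilde{\mathbf g}_i-\mathbf g_i|\le2^{-p}\sum_j\frac{|q_j|}{d_{ij}^2}, \tag{3}
$$

where $d_{ij}$ is the minimum image distance and $d_{ii}=a$. In vacuum $\psi=1/|\mathbf r|$ and the terms $j=i$ are omitted.

We assume $8\le p=O(N)$ throughout. An operation is an addition, subtraction, multiplication, division, square root or comparison. Constants may depend on the shape of the cell but not on the charges or their positions.

The customary estimates for a nearly uniform system, used below only for comparison, run as follows. Truncating the two sums in eqn. (1) requires $Gr_c\propto\sqrt p$ and $k_{\max}\propto G\sqrt p$. If each charge has $N_c$ neighbors within the cutoff $r_c$, the number of wave vectors or grid points is $N_g\propto Np^3/N_c$. The Ewald method costs $NN_c+NN_g$, or $N^{3/2}p^{3/2}$ at the best $N_c$. With an assignment order proportional to $p$, P³M costs $NN_c+Np^3+N_g\log N_g$.

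For an FMM with $N_c$ charges in each smallest box and FFT translations, the count is

$$
T\sim N\left[p^2+N_c+\frac{p^2\log p}{N_c}\right]. \tag{4}
$$

Balancing the last two terms gives $p\sqrt{\log p}$, a scaling noted by Makino [16]. The first term is the cost of forming the multipole moments and evaluating the local expansions, one charge at a time. It appears as $a_1Np(p+1)$ in appendix C of [1], and no choice of $N_c$ affects it. This is the term which has to be reduced.

## III. Description of the method

We describe the calculation in vacuum first and then add the periodic images.

### A. Expansions as polynomials

A *moment array* is written as a polynomial

$$F=\sum_{l\ge0}\sum_{|m|\le l}F_{lm}t^lw^m .$$

Degree always means degree in $t$. Products of such polynomials have the same form.

A *local array* $L$ has entries $L_{lm}$, taken to be zero for $l>p$. Define

$$
\langle L,F\rangle=\sum_{lm}L_{lm}F_{lm},\qquad
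(F\star L)_{lm}=\sum_{l'm'}F_{l'm'}L_{l+l',m+m'}, \tag{5}
$$

so that $\langle F\star L,F'\rangle=\langle L,FF'\rangle$. Terms of degree above $p$ never contribute to a pairing, and all power series are truncated there. For arrays of degree at most $n$, both $FF'$ and $F\star L$ are two dimensional convolutions. They take $O(n^2\log 2n)$ operations by FFT.

For $\mathbf r=(x,y,z)$ put

$$
\zeta(\mathbf r)=t\left[z+\frac{x+iy}{2}\,w-\frac{x-iy}{2}\,w^{-1}\right],\qquad
E(\mathbf r)=e^{\zeta(\mathbf r)}=\sum_{lm}R_{lm}(\mathbf r)t^lw^m. \tag{6}
$$

The $R_{lm}$ are the regular solid harmonics. Since $\zeta$ is linear in $\mathbf r$,

$$
E(\mathbf r+\mathbf r')=E(\mathbf r)E(\mathbf r'),\qquad \partial_\nu E=\zeta(\mathbf e_\nu)E. \tag{7}
$$

Two further facts are derived in appendix A. First, a function $f$ harmonic near $\mathbf X$ has a local array of derivatives $Df(\mathbf X)$ such that

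$$
\langle Df(\mathbf X),E(\boldsymbol\delta)\rangle=\text{the Taylor polynomial of degree $p$ of } f(\mathbf X+\boldsymbol\delta). \tag{8}
$$

Second, for $f=1/|\mathbf r|$ this array is

$$
J_{lm}(\mathbf X)=(-1)^{l+m}\,\frac{(l-m)!\,(l+m)!}{|\mathbf X|}\,R_{l,-m}\!\left(\frac{\mathbf X}{|\mathbf X|^2}\right). \tag{9}
$$

### B. Treating $p$ charges at a time

**Lemma 1.** *Given at most $p$ points $\mathbf y_j$, each of the following can be computed exactly in $O(p^2\log p)$ operations:*

*(a) the sum $\sum_jb_jE(\mathbf y_j)$ through degree $p$, for given weights $b_j$;*

*(b) all the values $\langle L,E(\mathbf y_j)\rangle$, for a given local array $L$.*

*Proof.* Write $\zeta_j=\zeta(\mathbf y_j)$. The series $E(\mathbf y_j)$ is obtained from $(1-\zeta_j)^{-1}$ by dividing the terms of degree $l$ by $l!$. This scaling can be applied once, to the output in (a) or to $L$ in (b). We may therefore replace $E(\mathbf y_j)$ by $(1-\zeta_j)^{-1}$.

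Add points of zero weight at the origin until the number $k$ of points is a power of two with $p\le k<2p$. Arrange them as the leaves of a balanced binary tree. For the set $I$ of points below a node let

$$
B_I=\prod_{j\in I}(1-\zeta_j),\qquad A_I=B_I\sum_{j\in I}\frac{b_j}{1-\zeta_j}.
$$

These are polynomials of degree at most $|I|$. If $I$ has halves $I'$ and $I''$, then

$$
B_I=B_{I'}B_{I''},\qquad A_I=A_{I'}B_{I''}+A_{I''}B_{I'}. \tag{10}
$$

A node with $n$ points costs $O(n^2\log2n)$, and there are $k/n$ such nodes. The sum of $kn\log 2n$ over $n=1,2,4,\dots,k$ is $O(p^2\log p)$.

Let $A$ and $B$ be the polynomials at the root. The part of $B$ of degree zero is 1. Starting from $Y=1$, the Newton step $Y\leftarrow Y(2-BY)$ squares $1-BY$, and so doubles the number of correct degrees of $B^{-1}$. Keeping only those degrees at each step gives $B^{-1}$ through degree $p$ in $O(p^2\log p)$ operations. The product $AB^{-1}$ is the sum in (a).

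For (b), let $C_I$ consist of the entries of $B_I^{-1}\star L$ of degree less than $|I|$. At the root this is one convolution. Since $B_{I'}^{-1}=B_{I''}B_I^{-1}$,

$$
C_{I'}=B_{I''}\star C_I\qquad\text{in degrees less than }|I'|. \tag{11}
$$

The right side uses only entries of degree less than $|I'|+|I''|=|I|$, which are available. Descending the tree therefore has the same order of cost as ascending it. At the leaf $j$ the single remaining entry is $\langle L,(1-\zeta_j)^{-1}\rangle$. ∎

By eqn. (9) the lemma also applies to $J$. With the inverted points $\mathbf y_j=\mathbf X_j/|\mathbf X_j|^2$ and one rescaling and reindexing of the array, part (a) gives $\sum_jq_jJ(\mathbf X_j)$ and part (b) gives all the values $\langle J(\mathbf X_j),F\rangle$. Any one of these four computations will be called a *batch*.

### C. The five steps

Each box will cost $O(p^2\log p)$, so only $O(N/p)$ boxes can be afforded. Subdividing until every box holds at most $p$ charges does not ensure this. Charges at distances $2^{-j}$ from a corner, for example, produce about $N-p$ nested boxes. We therefore let boxes at every level hold charges of their own.

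The boxes form a nested family of octree cubes. The *owner* of a charge is the smallest box containing it. The *parts* of a box are its child boxes and the charges it owns. A box $U$ has center $\mathbf c_U$ and side $s_U$. A single charge is treated as having center $\mathbf r_j$ and side zero. Two such objects are *separated* if

$$
|\mathbf c_U-\mathbf c_V|\ge14\max(s_U,s_V). \tag{12}
$$

**Lemma 2.** *From the compressed octree of any $N$ distinct points one can construct, in $O(Np)$ operations:*

*(a) a family of $O(N/p)$ boxes, each with at most 8 children and owning fewer than $8p$ charges;*

*(b) a list of separated pairs $\{U,V\}$ such that, for any two distinct charges, exactly one listed pair has one of them in $U$ and the other in $V$.*

*The list has $O(N/p)$ box-box pairs, $O(N)$ box-charge pairs and $O(Np)$ charge-charge pairs.*

The proof is in appendix B. The calculation now proceeds as follows.

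1. For each box $U$ form $M_U=\sum q_jE(\mathbf c_U-\mathbf r_j)$ over the charges it owns, in batches.

2. Working upward, add $E(\mathbf c_U-\mathbf c_W)M_W$ to $M_U$ for each child $W$ of $U$.

3. Working downward from $L=0$ at the root, form $L_U$ as the sum of
   - (a) $E(\mathbf c_U-\mathbf c_W)\star L_W$, where $W$ is the parent of $U$;
   - (b) $M_V\star J(\mathbf c_U-\mathbf c_V)$, over the boxes $V$ listed with $U$;
   - (c) $q_jJ(\mathbf c_U-\mathbf r_j)$, over the charges listed with $U$, in batches.

4. For each box $U$, again in batches, add $\langle L_U,E(\mathbf r_i-\mathbf c_U)\rangle$ to the potential of each charge it owns. Add $\langle J(\mathbf r_i-\mathbf c_U),M_U\rangle$ to the potential of each charge listed with it. For the gradients, repeat with $\zeta(\mathbf e_\nu)\star L_U$ and $\zeta(\mathbf e_\nu)M_U$ in place of $L_U$ and $M_U$.

5. Sum the listed charge-charge pairs directly.

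### D. Periodic images

As in other periodic multipole methods [17], the distant images enter through one precomputed array. Write

$$
\psi(\mathbf r)=\sum_{|\mathbf n|\le4a}\frac1{|\mathbf r+\mathbf n|}+\frac{2\pi}{3\Omega}|\mathbf r|^2+h(\mathbf r). \tag{13}
$$

Then $h$ is harmonic on a neighborhood of the ball $|\mathbf r|\le4a$. Its array $Dh(0)$ follows by differentiating eqn. (1) term by term. Like the modified Green's function of P³M, it does not depend on the configuration and is tabulated once.

The first term of eqn. (13) is a vacuum problem for $O(N)$ charges and images. The second is summed exactly in $O(N)$ operations from $\sum q_j$, $\sum q_j\mathbf r_j$ and $\sum q_j|\mathbf r_j|^2$. For the third, with $\mathbf c$ the center of the cell, we use

$$
\sum_jq_jh(\mathbf r_i-\mathbf r_j)\approx\langle M\star Dh(0),E(\mathbf r_i-\mathbf c)\rangle,\qquad M=\sum_jq_jE(\mathbf c-\mathbf r_j), \tag{14}
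$$

and its gradient.

In all three terms $j=i$ is included, except for the singular term $\mathbf n=0$. This supplies $q_i\xi$. It adds nothing to the exact gradient, because $\psi-1/|\mathbf r|$ is even.

## IV. Error bounds and comparison of the methods

### A. Comments on accuracy (truncation error)

Let $f$ be harmonic on a closed ball of radius $\rho$, with $|f|\le H$. By eqn. (A4), its Taylor terms of degree $l$ are bounded by $(2l+1)4^{-l}H$ within distance $\rho/4$ of the center. Truncating at degree $p$ or $p-1$ therefore gives an error there of at most $\tau_pH$, where

$$
\tau_p=\sum_{l\ge p}(2l+1)4^{-l}=\left(\frac{8p}3+\frac{20}9\right)4^{-p}. \tag{15}
$$

Consider a listed pair $\{U,V\}$ containing at least one box, with $i$ in $U$ and $j$ in $V$. Put

$$\mathbf X=\mathbf c_U-\mathbf c_V,\qquad \boldsymbol\delta=(\mathbf r_i-\mathbf c_U)+(\mathbf c_V-\mathbf r_j).$$

By eqns. (5) and (7) the shifts in steps 2 and 3a are exact. The computed contribution of $j$ to $\phi_i$ is thus $q_j\langle J(\mathbf X),E(\boldsymbol\delta)\rangle$. By eqn. (8) this is the Taylor polynomial of degree $p$ of $q_j/|\mathbf X+\boldsymbol\delta|$. Each component of the gradient is likewise replaced by its Taylor polynomial of degree $p-1$.

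Eqn. (12) gives $|\boldsymbol\delta|\le\sqrt3\max(s_U,s_V)<|\mathbf X|/8$. Take $\rho=|\mathbf X|/2$, so that $H=2/|\mathbf X|$ for the potential and $H=4/|\mathbf X|^2$ for each derivative. The true distance $d$ is at most $9|\mathbf X|/8$. The errors per unit charge are therefore at most

$$
\frac94\,\frac{\tau_p}{d}\qquad\text{and}\qquad\frac{81\sqrt3}{16}\,\frac{\tau_p}{d^2}.
$$

For $p\ge8$ these are less than $2^{-p}/d$ and $2^{-p}/d^2$. This proves eqn. (3) in vacuum.

In the periodic case each charge has a bounded number of explicit images. Their distances from $\mathbf r_i$ are at least $d_{ij}$, or at least $\lambda$ when $j=i$. Eqn. (15) with $\rho=4a$ bounds the errors in eqn. (14) and its gradient by $O(\tau_p)\sum|q_j|/a$ and $O(\tau_p)\sum|q_j|/a^2$. Since $d_{ij}\le a$, eqn. (3) holds up to a constant factor. Raising the order by a constant removes that factor.

### B. Operation counts

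The costs of the steps are as follows.

- The owned charges in steps 1 and 4 need $O(1)$ batches per box.
- Steps 2, 3a and 3b need $O(N/p)$ convolutions. Each array $E$ or $J$ used there is a batch with one point.
- A box listed with $N_U$ charges needs $O(1+N_U/p)$ batches in steps 3c and 4. Since $\sum N_U=O(N)$, the total is $O(N/p)$.
- Eqn. (14) needs $O(N/p)$ batches and $O(1)$ convolutions.
- Step 5 takes $O(Np)$ operations.

There are $O(N/p)$ batches and convolutions in all, each costing $O(p^2\log p)$. This gives the main result.

**Theorem 1.** *For any configuration, in vacuum or in a periodic cell of fixed shape, all $\phi_i$ and $\mathbf g_i$ can be computed to $p$ bits in*

$$T=O(Np\log p) \tag{16}$$

*operations, given the compressed octree and, in the periodic case, the table $Dh(0)$.*

The octree does not depend on $p$. For arbitrary positions it can be built in $O(N\log N)$ steps, using the usual operations on binary digits [18]. If no two charges are closer than $2^{-O(p)}a$, repeated bisection builds it in $O(Np)$ operations, which is within eqn. (16).

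| Method | Operations | For $p\propto\log N$ |
|---|---|---|
| Ewald | $N^{3/2}p^{3/2}$ | $N^{3/2}\log^{3/2}N$ |
| P³M and its refinements [3,5–7] | $N(p^3+p^{3/2}\sqrt{\log N})$ | $N\log^3N$ |
| Multilevel kernel splitting [8,9] | $Np^3$ | $N\log^3N$ |
| FMM [4,10,11] | $Np^2$ | $N\log^2N$ |
| Theorem 1 | $Np\log p$ | $N\log N\log\log N$ |

*Table I. Orders of the operation counts, with the customary choices of parameters. The first two rows assume a nearly uniform density.*

The logarithm in eqn. (16) comes entirely from convolution. Any faster exact Fourier transform, such as the one announced in [19], reduces it correspondingly in the same model of arithmetic. Nothing here depends on that result.

### C. A lower bound for cutoff methods

The Ewald method, P³M and the FMM on a uniform tree have a common form. Beyond a distance $r_c$ they replace $\psi(\mathbf r-\mathbf r')$ by

$$
\Phi(\mathbf r,\mathbf r')=\sum_{b=1}^{N_g}u_b(\mathbf r)v_b(\mathbf r'). \tag{17}
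$$

The $u_b$ are plane waves, assignment functions, or solid harmonics restricted to the smallest boxes. The next theorem allows $u_b$ and $v_b$ to be any bounded Borel functions.

**Theorem 2.** *There are absolute constants $c,S>0$ with the following property. Let $p\ge200$ and $r_c\le\lambda/S$. If $|\Phi(\mathbf r,\mathbf r')-\psi(\mathbf r-\mathbf r')|\le2^{-p}/r_c$ whenever the minimum image distance is at least $r_c$, then*

$$
N_g\ge c\,p^2\min\{\Omega/r_c^3,\;2^{p/2}\}. \tag{18}
$$

The proof is in appendix C. The hypothesis on $\Phi$ follows from eqn. (3) by setting all charges but one to zero.

Define a *cutoff method* as one that

- fixes $r_c$ and $\Phi$ independently of the configuration,
- treats individually every pair closer than a fixed fraction of $r_c$, and
- spends at least one operation on each of the $N_g$ terms.

Take independent, uniformly distributed positions and $p\ge\max(200,2\log_2N)$. If $r_c\le\lambda/S$, the expected cost of such a method is at least a constant times

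$$
\frac{N^2r_c^3}{\Omega}+p^2\min\left\{\frac{\Omega}{r_c^3},N\right\}\ \ge\ Np .
$$

If $r_c>\lambda/S$, a fixed fraction of all pairs is treated individually. This is also at least of order $Np$, because $p=O(N)$.

In this range of accuracy, therefore, no choice of splitting, grid or basis can improve on Theorem 1 by more than a factor $O(\log p)$. This is a statement about cutoff methods and not about all algorithms.

### D. Other contrasts with P³M and FMM

- *Constants.* The separation in eqn. (12) and the image radius in eqn. (13) were chosen to shorten the proofs, and they make the constants large. The accuracy at which the method overtakes existing codes has not been determined.
- *Clustered systems.* The count in Theorem 1 requires no assumption on the density or on the depth of the tree.
- *Other boundary conditions.* Eqn. (13) is the only property of the lattice sum used in Theorem 1. The Green's functions for slabs and wires have the same form without the quadratic term. The theorem holds for them when the extent in the open directions is at most a fixed multiple of the period.
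- *Other interactions.* The method depends on Laplace's equation through eqn. (8). Unlike P³M, it does not carry over directly to a general pair potential.

## V. Implementation in finite precision

FFT translations lose accuracy at high order because the entries of the arrays vary factorially. Pollock and Glosli found that rescaling kept them stable only up to order 16 in their implementation [1]. Product trees also involve cancellation. A count of exact operations could thus conceal a need for very long words. The following theorem shows that a constant multiple of $p$ bits is enough.

**Theorem 3.** *Take vacuum boundary conditions, or fix a lattice whose basis vectors have finite binary expansions. Let $p\ge\log_2N$, and let the coordinates and charges be fixed point numbers of size $O(1)$ with $p$ fractional bits. Given the table $Dh(0)$ to $O(p)$ bits, all $\phi_i$ and $\mathbf g_i$ can be computed with absolute error at most $2^{-p}$ in*

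$$O(Np^2\log p)$$

*bit operations on a random access machine. This includes building the octree, and every array entry has $O(p)$ bits.*

The proof is in appendix D. With the same multiplication algorithm, the $Np^2$ operations of the usual FMM amount to $Np^3\log p$ bit operations. The saving in this measure is a full factor of $p$.

## VI. Summary

The multipole moments of $p$ charges are, up to scaling, the coefficients of one rational function in two variables. They can therefore be formed together for the cost of a few translations, and the transposed calculation evaluates an expansion at $p$ points.

With a hierarchy of $O(N/p)$ boxes, this reduces the cost of the three dimensional Coulomb sum from $O(Np^2)$ to $O(Np\log p)$ for every configuration. The gain persists when rounding is taken into account. At high accuracy the count is within a factor $\log p$ of a lower bound for all cutoff methods. Whether the method can be made competitive in ordinary double precision remains open.

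## Appendix A: Solid harmonic formulae

For $0\le m\le l$ define

$$
D_{lm}=\partial_z^{\,l-m}(\partial_x-i\partial_y)^m,\qquad D_{l,-m}=\partial_z^{\,l-m}(-\partial_x-i\partial_y)^m. \tag{A1}
$$

On harmonic functions $D_{11}D_{1,-1}=-\partial_x^2-\partial_y^2=\partial_z^2$, and hence $D_{lm}D_{l'm'}=D_{l+l',m+m'}$. The substitution $t^lw^m\to D_{lm}$ therefore respects products. It takes $\zeta(\boldsymbol\delta)$ to $\boldsymbol\delta\cdot\nabla$, so

$$
\frac{(\boldsymbol\delta\cdot\nabla)^l}{l!}f=\sum_mR_{lm}(\boldsymbol\delta)D_{lm}f. \tag{A2}
$$

This is eqn. (8), with $(Df)_{lm}=D_{lm}f$.

Laplace's integral for the associated Legendre functions [14] gives, for $m\ge0$ and without the Condon–Shortley sign,

$$R_{lm}=\frac{r^lP_l^m(\cos\theta)e^{im\varphi}}{(l+m)!},\qquad R_{l,-m}=(-1)^mR_{lm}^*.$$

The addition theorem then reads

$$
|\boldsymbol\delta|^l|\mathbf X|^lP_l(\cos\gamma)=\sum_m(l-m)!\,(l+m)!\,R_{lm}(\boldsymbol\delta)R_{lm}^*(\mathbf X), \tag{A3}
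$$

where $\gamma$ is the angle between the two vectors. Insert this in $1/|\mathbf X+\boldsymbol\delta|=\sum_l(-|\boldsymbol\delta|)^lP_l(\cos\gamma)/|\mathbf X|^{l+1}$. Comparison with eqn. (A2) gives eqn. (9).

If $f$ is harmonic on a closed ball of radius $\rho$ about $\mathbf c$, Poisson's formula gives its Taylor terms of degree $l$ as

$$
(2l+1)\left(\frac{|\boldsymbol\delta|}{\rho}\right)^l\operatorname*{avg}_{|\mathbf y|=\rho}\,f(\mathbf c+\mathbf y)P_l(\cos\gamma), \tag{A4}
$$

with $\gamma$ now the angle between $\boldsymbol\delta$ and $\mathbf y$. For $\rho=1$, eqns. (A2)–(A4) give

$$
D_{lm}f(\mathbf c)=(2l+1)(l-m)!\,(l+m)!\operatorname*{avg}_{|\mathbf y|=1}\,f(\mathbf c+\mathbf y)R_{lm}^*(\mathbf y)\equiv\int f\,d\mu_{lm}^{\mathbf c}. \tag{A5}
$$

By orthogonality of spherical harmonics, the measure $\mu^{\mathbf c}_{lm}$ annihilates polynomials of degree less than $l$.

Finally, $|\zeta(\mathbf r)|\le|\mathbf r|$ for $|t|=|w|=1$, and $(l-m)!(l+m)!\le(2l)!\le4^l(l!)^2$. Writing $\|\mu\|$ for total variation, we obtain

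$$
|R_{lm}(\mathbf r)|\le\frac{|\mathbf r|^l}{l!},\qquad
|J_{lm}(\mathbf X)|\le\frac{4^l\,l!}{|\mathbf X|^{l+1}},\qquad
\|\mu_{lm}^{\mathbf c}\|\le12^l\,l!. \tag{A6}
$$

## Appendix B: Selection of boxes and pairs

This appendix proves Lemma 2. The pairing is a weighted form of the decomposition of Callahan and Kosaraju [20]. Box-charge interactions and mutual tree traversals are familiar from adaptive multipole codes [21], and boxes with smaller boxes removed from [22].

*The boxes.* Call a half-open octree cube *branching* if at least two of its octants contain charges. These cubes are the interior nodes of the compressed octree. Visit them from the bottom up. Select a cube if it contains at least $p$ unclaimed charges, and let it claim them. Select the top cube in any case.

Each octant passes up fewer than $p$ unclaimed charges, so a selected cube claims fewer than $8p$. At most $N/p+1$ cubes are selected.

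Now add the smallest common ancestor of every two selected cubes. This takes one more pass and at most doubles their number. The resulting cubes are the boxes, and the family is closed under taking smallest common ancestors.

Two children of a box cannot lie in the same octant, since their common ancestor would be a smaller box. There are thus at most 8 children. The charges owned by a box were all claimed by the smallest selected cube containing that box, so there are fewer than $8p$ of them.

*The pairs.* Begin by examining every pair of distinct parts of every box. If a pair $\{U,V\}$ is separated, list it. Otherwise split the member with the larger side (either one in a tie), say $U$, and examine $\{U',V\}$ for each part $U'$ of $U$. Two charges are always separated, so the process ends.

Two given charges are covered by exactly one initial pair, formed from parts of the smallest box containing both. Each split preserves this property. They are therefore covered by exactly one listed pair, and no pair is examined twice.

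Regard the owner of a charge as its parent. In every examined pair,

$$
s_{\operatorname{parent}(V)}\ge s_U\qquad\text{and}\qquad s_{\operatorname{parent}(U)}\ge s_V. \tag{B1}
$$

This holds for the initial pairs and is preserved because the larger member is split.

*The count.* Give a box weight $p$, a charge weight 1, and a pair the product of the weights of its members. The parts of one box weigh at most $16p$ in all. The initial pairs therefore weigh $O(p^2)$ per box.

Fix a box $U$ and consider all $V$ for which $U$ is split in the pair $\{U,V\}$. Each has $s_V\le s_U$ and $|\mathbf c_V-\mathbf c_U|<14s_U$. It therefore lies in one of at most $29^3$ octree cubes $Q$ of side $s_U$.

Either $V=Q$, or $V$ lies strictly inside $Q$. In the second case eqn. (B1) shows that the parent of $V$ contains $Q$, and so is the smallest box containing $Q$. All such $V$ are then parts of a single box. The $V$ belonging to one $Q$ thus weigh at most $17p$, and the pairs created by splitting $U$ weigh at most $16p\cdot17p\cdot29^3$.

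Summing over the $O(N/p)$ boxes, all examined pairs together weigh $O(Np)$. This bounds the work. Dividing by the weights $p^2$, $p$ and 1 of the three kinds of pair gives the counts in Lemma 2. ∎

## Appendix C: The number of terms in a cutoff method

To prove Theorem 2 we use $\Phi$ to compute the interactions of high order multipoles at many sites, and show that the resulting matrix is nonsingular.

Choose units with $r_c=1$, and put $k=\lfloor p/66\rfloor\ge3$. The constant $S\ge48$ is fixed below.

Take a maximal set of sites $\mathbf c_\alpha$ with minimum image distances at least $S$. Balls of radius $S$ about them cover the periodic cell, so there are at least $3\Omega/(4\pi S^3)$ sites. Keep $K$ of them, where $K$ is the smaller of their number and $\lfloor2^{p/2}\rfloor$. Since $\lambda\ge S$, all the points $\mathbf c_\alpha+\mathbf n$ are at least $S$ apart.

For a kernel $f(\mathbf r,\mathbf r')$ define a matrix with rows $(\alpha,l,m)$ and columns $(\alpha',l',m')$, where $k\le l,l'\le2k$ and $|m|,|m'|\le k$, by

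$$
\mathcal K[f]=\frac{(-1)^l\,3^{l+l'+1}}{(l+k)!\,(l'-k)!}\iint f(\mathbf r,\mathbf r')\,d\mu_{lm}^{\mathbf c_\alpha+3\mathbf e_z}(\mathbf r)\,d\mu_{l',-m'}^{\mathbf c_{\alpha'}}(\mathbf r'). \tag{C1}
$$

Each site has $(k+1)(2k+1)\le6^k$ indices. By eqn. (17), $\mathcal K[\Phi]$ has rank at most $N_g$. Matrix norms below are maximum absolute row sums.

First take $f=\psi(\mathbf r-\mathbf r')$. The measures annihilate the quadratic term in eqn. (13), and the rest is harmonic in each variable, so eqn. (A5) applies.

Derivatives of $\psi$ of order four or more may be found by differentiating $\sum_{\mathbf n}1/|\mathbf r+\mathbf n|$ term by term. Indeed, at order three the differentiated sum converges absolutely. It differs from the corresponding derivative of $\psi$ by a periodic harmonic function, which is a constant.

The double integral in eqn. (C1) is thus

$$
(-1)^{l'}\sum_{\mathbf n}J_{l+l',m-m'}(\mathbf Y+3\mathbf e_z),\qquad \mathbf Y=\mathbf c_\alpha-\mathbf c_{\alpha'}+\mathbf n .
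$$

Accordingly $\mathcal K[\Phi]$ is the sum of three matrices.

1. *The terms with $\mathbf Y=0$.* By eqn. (9), $J_{lm}(3\mathbf e_z)=(-1)^l\delta_{m0}\,l!/3^{l+1}$. These terms are therefore diagonal in $\alpha$ and $m$. With $l=k+i$ and $l'=k+j$, each block is

   $$
   P_{ij}=\binom{2k+i+j}{j}=\sum_{r=0}^k\binom ir\binom{2k+j}{2k+r},\qquad0\le i,j\le k,
   $$

   by Vandermonde's identity. The two triangular factors have inverses $(-1)^{i-r}\binom ir$ and $(-1)^{j-r}\binom{2k+j}{2k+r}$. Their norms are at most $2^k$ and $\max_r\binom{3k+1}{2k+r+1}\le2^{3k}$. Hence $\|P^{-1}\|\le2^{4k}$.

2. *The terms with $\mathbf Y\ne0$.* Here $|\mathbf Y|\ge S$ and $|\mathbf Y+3\mathbf e_z|\ge|\mathbf Y|/2$. By eqn. (A6) and $\binom{l+l'}{j}\le2^{l+l'}$, each term contributes at most

   $$(48/|\mathbf Y|)^{l+l'+1}\le(48/|\mathbf Y|)^{2k+1}.$$

   For fixed $\alpha$ the vectors $\mathbf Y$ are at least $S$ apart, so $\sum(S/|\mathbf Y|)^7$ is bounded by an absolute constant $C_0$. This matrix therefore has norm at most $C_06^k(48/S)^{2k}$. Fix $S$ so that this is at most $\frac14\,2^{-4k}$ for all $k\ge3$.

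3. *The error $\mathcal K[\Phi-\psi]$.* In eqn. (C1), $\mathbf r$ and $\mathbf r'$ are always at minimum image distance at least 1, so $|\Phi-\psi|\le2^{-p}$. By eqn. (A6) and $l!\,l'!\le(l+l')!$, each entry is at most $3\cdot72^{4k}2^{-p}$. Now $6\cdot72^4<2^{28}$, $K\le2^{p/2}$ and $p\ge66k$. The norm is therefore at most $3\cdot2^{-5k}\le\frac38\,2^{-4k}$.

The last two matrices together have norm less than $2^{-4k}\le1/\|P^{-1}\|$. Hence $\mathcal K[\Phi]$ is nonsingular, and

$$N_g\ge K(k+1)(2k+1)\ge K(p/66)^2.$$

This is eqn. (18). ∎

## Appendix D: Rounding errors and bit operations

Under the hypotheses of Theorem 3, distinct charges and images are at least a constant times $2^{-p}$ apart. The sums in eqn. (3) are then $O(2^{3p})$. Expansions of order $4p+O(1)$ reduce the truncation error to half the allowed error. From here on $p$ denotes this order.

We use fixed point arithmetic with unit $\eta=2^{-Cp}$, where $C$ is chosen at the end. Let $\|\cdot\|$ be the sum of the moduli of the entries of an array. Then

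$$\|FF'\|\le\|F\|\|F'\|,\qquad \|F\star L\|\le\|F\|\|L\|,\qquad \|\zeta(\mathbf r)\|\le2|\mathbf r|.$$

*Scaling.* For a box of side $s$, store $(p/s)^lM_{lm}$ and $(s/p)^lL_{lm}$. This replaces $E(\mathbf r)$ by $E(p\mathbf r/s)$. An operation between two boxes is done at the scale of the larger. Changes of scale then multiply entries only by powers of a ratio at most 1. The consequences are as follows.

- A shift between a box and any descendant, however deep, has norm at most $e^{2p}$.
- Every batch is applied to points with $|\mathbf y_j|\le1$. These are offsets from the center divided by $s$, or inverted points $s\mathbf X/|\mathbf X|^2$.
- The scalings before or after a batch are $p^l/l!\le e^p$ and $(l-m)!(l+m)!/(l!\,p^l)\le4^p$.
- The remaining factors $1/|\mathbf X|$ and $p/s$ are at most $2^{O(p)}$. So is the table $Dh(0)$ at scale $s=a$, by eqns. (A5) and (A6).

Every exact stored array, and the linear map performed by every batch or translation, therefore has norm at most $2^{O(p)}$.

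*Errors within a batch.* Suppose two arrays have norm at most $2^\beta$, with $\beta\ge0$, and errors at most $\epsilon\le1$. Their rounded product has error at most $2^{\beta+2}\epsilon+O(p^2)\eta$. It suffices to show that the exponents add up to $O(p)$ along the calculation. By linearity the weights, or the array $L$, may be normalized to norm at most 1, at the cost of a factor $2^{O(p)}$.

- In eqn. (10) a node with $n$ points has $\|A_I\|,\|B_I\|\le3^n$. Thus $\beta=O(n)$, and the sum over levels is $O(p)$.
- In Newton's iteration, the norms of the homogeneous parts of $B$ and $B^{-1}$ are bounded by the coefficients of $(1-2t)^{-k}$, where $k<2p$. Through degree $n$ they sum to at most $2^n\binom{k+n}{n}$. Thus $\beta=O(n\log(4p/n))$, and the sum over $n=1,2,4,\ldots\le2p$ is again $O(p)$.
- The product at the root occurs once and has $\beta=O(p)$.
- In eqn. (11) the error already present in $C_I$ is multiplied only by the computed $B_{I''}$, whose norm is at most $3^{|I''|}+1$. These factors have product $2^{O(p)}$ along a branch. The error in $B_{I''}$ adds a new error of at most $2^{O(p)}\eta$ at each level.

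A batch therefore commits an error of at most $2^{O(p)}\eta$, and so does a translation.

*Errors in the whole calculation.* Write the output of each batch or translation as the exact map applied to its computed input, plus a new error. The new error is at most $2^{O(p)}\eta$ as long as the computed input is within 1 of the exact input.

Along any route to a final potential or gradient, this error passes through at most one chain of upward shifts, one conversion, one chain of downward shifts and one evaluation. By eqn. (7) each chain is a single shift, so the amplification is at most $2^{O(p)}$ regardless of depth. The numbers of stages and of routes are polynomial in $N$ and $p$, and hence at most $2^{O(p)}$.

By induction over the stages, all accumulated errors are at most $2^{O(p)}\eta$, with a constant in the exponent that does not depend on $C$. The direct pairs and the quadratic term satisfy the same bound. A sufficiently large $C$ keeps every input within 1 of its exact value and gives the required final accuracy.

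*Cost.* Integers of $b$ bits can be multiplied in $O(b\log b)$ bit operations, and division and square roots have the same order of cost [23].

A convolution of degree $n\le2p$ is done exactly by packing its arrays into integers of $O(n^2p)$ bits. It costs $O(n^2p\log p)$ bit operations. Summing over levels as in Lemma 1, a batch or translation costs $O(p^3\log p)$, including its $O(p^2)$ scalings. There are $O(N/p)$ of these.

The octree, the pair list and step 5 take $O(Np)$ operations on numbers of $O(p)$ bits. Both contributions are $O(Np^2\log p)$. ∎

## References

1. E. L. Pollock and J. Glosli, *Comments on P³M, FMM, and the Ewald method for large periodic Coulombic systems*, Comput. Phys. Commun. **95**, 93 (1996).
2. P. P. Ewald, Ann. Phys. (Leipzig) **64**, 253 (1921).
3. R. W. Hockney and J. W. Eastwood, *Computer Simulation Using Particles* (McGraw-Hill, 1981).
4. L. Greengard and V. Rokhlin, J. Comput. Phys. **73**, 325 (1987); Acta Numerica **6**, 229 (1997).
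5. J. Liang, L. Lu, A. Barnett, L. Greengard and S. Jiang, arXiv:2505.09727.
6. E. Boström, A.-K. Tornberg and L. af Klinteberg, arXiv:2602.16591.
7. S. Jiang, J. Liang and L. Lu, arXiv:2611.23737.
8. S. Jiang and L. Greengard, arXiv:2308.00292.
9. X. Gao, L. Greengard and S. Jiang, arXiv:2606.28608.
10. P.-G. Martinsson, "Fast multipole methods," in *Encyclopedia of Applied and Computational Mathematics* (Springer, 2015).
11. V. Y. Pan, J. H. Reif and S. R. Tate, Proc. 33rd IEEE Symp. on Foundations of Computer Science, 703 (1992); J. H. Reif and S. R. Tate, *N-body simulation I: Fast algorithms for potential field evaluation and Trummer's problem*, technical report (1996).
12. S. Aluru, SIAM J. Sci. Comput. **17**, 773 (1996).
13. L. Greengard and V. Rokhlin, Yale report YALEU/DCS/RR-602 (1988); W. D. Elliott and J. A. Board, SIAM J. Sci. Comput. **17**, 398 (1996).
14. E. T. Whittaker, Math. Ann. **57**, 333 (1903); E. W. Hobson, *The Theory of Spherical and Ellipsoidal Harmonics* (Cambridge, 1931). For multipole translations see M. A. Epton and B. Dembart, SIAM J. Sci. Comput. **16**, 865 (1995).
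15. A. Borodin and R. Moenck, J. Comput. Syst. Sci. **8**, 366 (1974); A. Bostan, G. Lecerf and É. Schost, Proc. ISSAC, 37 (2003). For series inversion see H. T. Kung, Numer. Math. **22**, 341 (1974).
16. J. Makino, J. Comput. Phys. **151**, 910 (1999).
17. K. E. Schmidt and M. A. Lee, J. Stat. Phys. **63**, 1223 (1991).
18. S. Har-Peled, *Geometric Approximation Algorithms* (AMS, 2011), chapter 2.
19. OpenAI, *An explicit power saving for the exact discrete Fourier transform*, preprint, github.com/openai/math (2026).
20. P. B. Callahan and S. R. Kosaraju, J. ACM **42**, 67 (1995).
21. J. Carrier, L. Greengard and V. Rokhlin, SIAM J. Sci. Stat. Comput. **9**, 669 (1988); W. Dehnen, J. Comput. Phys. **179**, 27 (2002).
22. S. Arya, D. M. Mount, N. S. Netanyahu, R. Silverman and A. Y. Wu, J. ACM **45**, 891 (1998).
23. D. Harvey and J. van der Hoeven, Ann. of Math. **193**, 563 (2021); R. P. Brent and P. Zimmermann, *Modern Computer Arithmetic* (Cambridge, 2010).
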